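# Active Subsampling for Nested Simulation: The Exact Minimax Risk of Estimating a Loss Probability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nested simulation estimates the probability that a conditional expectation exceeds a threshold when the conditional expectation can itself only be simulated. With a budget of $N$ draws, the best known root mean square error is $O(\log N/\sqrt N)$, and it has been open whether the logarithm can be removed. We show that it cannot, and we determine the minimax risk with its exact constant. If the loss density has Hölder smoothness $\beta>0$, the risk is asymptotic to $\frac{a\kappa}{2\beta+2}\frac{\log N}{\sqrt N}$. Here $\kappa$ bounds the density of the standardized loss at the threshold, and $a=1.3069\ldots$ is a universal constant. If the characteristic function of the loss decays like $\exp(-c|w|^\gamma)$, the risk falls to $\frac{a\kappa}{\gamma}\frac{\log\log N}{\sqrt N}$. Both limits are attained by a $K$-step active subsampling algorithm that combines shrinking active sets with a kernel-smoothed surrogate. The simulation noise may be unknown, non-Gaussian and heteroscedastic. The lower bounds cover all sequential sampling rules, even when the noise is known to be standard normal. We also obtain the minimax rates for the value-at-risk.

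## 1 Introduction

A bank or an insurer often has to report the probability that its portfolio loses more than a given amount by a future date. The loss in one market scenario is a conditional expectation of later cash flows, and it is rarely available in closed form. The computation therefore has two layers. Scenarios are drawn in an outer simulation, and the loss in each is estimated by an inner simulation. Inner draws are expensive, so the practical question is how to divide them among the scenarios.

Formally, let $X$ be a scenario and let $Y$ be an inner draw. Write
$$
L=\mathbb E(Y\mid X),\qquad \sigma^2=\operatorname{Var}(Y\mid X),\qquad \xi=L/\sigma .
$$
After subtracting the threshold from $Y$, the target is
$$
p=\mathbb P(L>0). \tag{1}
$$
At each step an algorithm either opens a new independent scenario or returns to one already opened, and observes one new draw of $Y$ from it. Its choices and its stopping time may depend on all earlier draws and on external randomness. It learns about a scenario only through these draws. Its cost $\mathcal C$ is the total number of draws, and the budget constraint is $\mathbb E\,\mathcal C\le N$.

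Giving every scenario the same number of draws leads to root mean square error of order $N^{-1/3}$ (Gordy and Juneja, 2010). Sequential allocation improves this to nearly $N^{-2/5}$ (Broadie, Du and Moallemi, 2011). Giles and Haji-Ali (2019) combined adaptive allocation with multilevel Monte Carlo and reached $O(\log N/\sqrt N)$. Ordinary Monte Carlo, with $L$ observed exactly, has error of order $N^{-1/2}$. As far as we know, it has remained open whether the last logarithm belongs to the problem or to the method.

Our starting point is the idea of Duan, Fu and Ning (2024) for estimating individualized thresholds under a label budget. They replace an indicator by a surrogate built from a higher-order kernel, and spend the budget on active sets that shrink to the width of the kernel. In their problem the distance of a point from the current threshold is observed for free. In (1), finding out whether a scenario is near the threshold uses up the budget, so the way in which the active sets shrink decides the risk. We identify an optimal way to shrink them.

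Let $a=1.3069\ldots$ be the positive solution of
$$
a\int_0^a e^{u^2/2}\,du=e^{a^2/2}. \tag{2}
$$
Suppose that the density of $\xi$ at zero is at most $\kappa_0$, and let $\mathcal R_N$ be the minimax root mean square error with budget $N$. Our main result is
$$
\mathcal R_N\sim
\begin{cases}
\dfrac{a\kappa_0}{2\beta+2}\,\dfrac{\log N}{\sqrt N}, & \text{if the density of $L$ is $\beta$-Hölder at zero},\\[3mm]
\dfrac{a\kappa_0}{\gamma}\,\dfrac{\log\log N}{\sqrt N}, & \text{if } |\mathbb E e^{iwL}|\le Me^{-|w|^\gamma/M},\ 0<\gamma\le2 .
\end{cases} \tag{3}
$$
Thus the logarithm is necessary at every finite smoothness, and additional derivatives improve only the constant. For supersmooth densities it can be reduced to an iterated logarithm, but the rate $N^{-1/2}$ is still unattainable.

### 1.1 Related Work

The closest upper bound is that of Giles and Haji-Ali (2019), whose cost for error $\varepsilon$ is $O(\varepsilon^{-2}\log^2(1/\varepsilon))$. Their moment and density conditions are weaker than ours. Haji-Ali, Spence and Teckentrup (2022) extended that approach to more general approximations. Crépey, Frikha, Louzi and Spence (2024) obtained cost $O(\varepsilon^{-2}\log^{5/2}(1/\varepsilon))$ for the value-at-risk by stochastic approximation. We do not claim the upper bound of order $\log N/\sqrt N$ as new. Our contributions are the lower bounds, the algorithm attaining the exact constants, and the iterated-logarithm rate.

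The same sampling model appears as an infinite-armed bandit in Wang, Baharav, Han, Jiao and Tse (2022). They report complexity of order $\varepsilon^{-5/2}$ for the median under local conditions of their own. Corollary 5 shows that this order is not a lower bound for the classes studied here.

Regression methods share information between scenarios through assumptions on the map $X\mapsto L$; see Broadie, Du and Moallemi (2015) and Wang, Wang and Zhang (2024). We make no such assumptions, and our lower bounds do not apply to methods that exploit them.

Several of our tools are classical. The telescoping sum is that of multilevel Monte Carlo (Giles, 2008), where smoothed indicators were studied by Giles, Nagapetyan and Ritter (2015). Our screening step is a Russian roulette version of the adaptive refinement of Giles and Haji-Ali. Our last step uses the randomized antithetic estimator of Blanchet and Glynn (2015) and a flat-top kernel (Politis and Romano, 1999). Exit times from square-root boundaries were analyzed by Breiman (1967) and Shepp (1967), and the number $a$ also appears in a sharp martingale inequality of Davis (1976).

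### 1.2 Organization of the paper

Section 2 describes the algorithm. Section 3 states the upper and lower bounds, and Section 4 discusses implementation. All proofs are in the Appendix.

### 1.3 Notations

We write $\varphi$ for the standard normal density, $x_+=\max(x,0)$ and $x\wedge y=\min(x,y)$. The relation $x_N\sim y_N$ means $x_N/y_N\to1$, and $x_N\asymp y_N$ means that the ratio is bounded above and away from zero. The constant $M\ge2$ is the one in the assumptions of Section 3.1.

For draws $Y_1,Y_2,\ldots$ from one scenario, let $S_n=Y_1+\dots+Y_n$ and $\bar Y_n=S_n/n$. Let $\hat\sigma_n$ be the standard deviation of the first $n$ draws, computed with divisor $n$ and clipped to $[1/M,M]$. Put $Z_n=S_n/(\hat\sigma_n\sqrt n)$.

The letter $C$ denotes constants that may depend on the model class and the kernel. They never depend on $N$ or on the tuning parameters $T,K,m$.

## 2 Proposed Method

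### 2.1 Background and Heuristics for Subsampling

Fix an even Schwartz function $G$ whose Fourier transform equals one on $[-1,1]$, and put $H(u)=2\int_0^uG(t)\,dt$. Since $2p-1=\mathbb E\operatorname{sign}(L)$, a smoothed version of the target is
$$
p_\delta=\tfrac12+\tfrac12\,\mathbb E H(L/\delta).
$$
Under Hölder smoothness its bias is $O(\delta^{\beta+1})$. We therefore need to resolve $L$ only to accuracy $\delta\approx N^{-1/(2\beta+2)}$.

The rest of this subsection is motivation and is not used in the proofs. A fraction of order $b$ of the scenarios have $|L|\le b$, and resolving one of them to accuracy $b$ takes about $b^{-2}$ draws. The correction made at this scale has variance of order $b$ and cost of order $1/b$ per opened scenario. The product does not depend on $b$. All dyadic scales between $1$ and $\delta$ are thus equally hard, which suggests an error of order $\log(1/\delta)/\sqrt N$.

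To find the constant, keep a scenario active while $|S_t|<a\sigma\sqrt t$. For the value of $a$ in (2), the exit time $\tau$ has mean roughly proportional to $1/|\xi|$ when $\xi$ is small. Wald's identity gives $\mathbb E(S_\tau/\sigma\mid X)=\xi\,\mathbb E(\tau\mid X)$, which is then roughly a constant multiple of $\operatorname{sign}(L)$. Many scenarios leave on the wrong side, but their stopped sums have the right average. The algorithm makes this relation exact.

### 2.2 Active Subsampling Algorithm

Let $F(z)=\int_0^ze^{u^2/2}du$. The even function $e^{z^2/2}-zF(z)$ equals one at zero and has derivative $-F(z)$, so (2) has exactly one positive solution. Define
$$
I=F(a)=\frac{e^{a^2/2}}a,\qquad Q(z)=\{e^{z^2/2}-zF(z)\}_+,\qquad
U(z)=\begin{cases}F(z)/I,&|z|\le a,\\ \operatorname{sign}(z),&|z|>a.\end{cases}
$$
Note that $0\le Q\le1$ and that $Q$ vanishes outside $(-a,a)$.

The tuning parameters are a power $T$ of $4$, a number of steps $K$, and an integer $m$. Set
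$$
\Lambda=\log T,\qquad R=\sqrt\Lambda,\qquad n_k=T^k,\qquad \delta=n_K^{-1/2}.
$$
We take $m$ to be a positive multiple of $T/\delta$, so that all sample sizes below are integers. The algorithm uses four operations on a single scenario. Each uses fresh draws.

**Screening at size $n=4^J$.** Start with weight $\omega=1$. For $i=0,\ldots,J$, take $4^i$ new draws and compare the absolute value of their mean with
$$
b_i=3^{J-i}R/\sqrt n .
$$
If it is at most $b_i$, continue. Otherwise, with probability $1/8$ multiply $\omega$ by $8$ and continue, and with probability $7/8$ set $\omega=0$ and discard the scenario.

**The stopped statistic $V_n$.** Take $n$ draws and accept the scenario with probability $Q(Z_n)$. If it is accepted, continue until time $\tau\wedge Tn$, where
$$
\tau=\min\{t\ge n:\ |S_t|\ge a\hat\sigma_n\sqrt t\}.
$$
Put
$$
V_n=\frac aI\,\operatorname{sign}(S_\tau)\sqrt{\tau/n}\;\mathbf 1\{\text{accepted},\ \tau\le Tn\}.
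$$

**The correction $A_n$.** Take $Tn$ draws and generate $T^2$ independent uniform permutations of them. Compute $Z_n^{(j)}$ and $V_n^{(j)}$ from the $j$th ordering, using independent acceptance coins. Put
$$
A_n^{(j)}=U(Z_{Tn})-U(Z_n^{(j)})-V_n^{(j)},\qquad A_n=T^{-2}\sum_{j=1}^{T^2}A_n^{(j)} .
$$
Each ordering is an i.i.d. sample given $X$. Hence, for every inner distribution,
$$
\mathbb EV_n+\mathbb EA_n=\mathbb EU(Z_{Tn})-\mathbb EU(Z_n). \tag{4}
$$
We will show that $A_n$ has a small second moment, so that it needs only a small share of the budget.

**The smoothing statistic $W$.** Let $n=n_K$. Choose $r\ge1$ with probability $q_r=2\cdot3^{-r}$ and take $2^rn$ draws. Let $\bar Y'$ and $\bar Y''$ be the means of their two halves. Put
$$
\Delta_r=H\Big(\frac{\bar Y'+\bar Y''}{2\delta}\Big)-\frac{H(\bar Y'/\delta)+H(\bar Y''/\delta)}2,\qquad
W=H(\bar Y_n/\delta)-U(Z_n)+\frac{\Delta_r}{q_r}.
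$$

A *screened average* of a statistic $\Theta$ is computed as follows. Open the stated number of new scenarios, screen each, and compute $\Theta$ on those that pass. Then average $\omega\Theta$ over all the opened scenarios.

> **Algorithm 1 ($K$-step active subsampling).**
>
> 1. Let $\bar U$ be the average of $U(Z_1)$ over $m$ new scenarios.
> 2. For $k=0,\ldots,K-1$, with screening at size $n_k$:
>    - let $\bar V_k$ be the screened average of $V_{n_k}$ over $m/\sqrt{n_k}$ scenarios;
>    - let $\bar A_k$ be the screened average of $A_{n_k}$ over $m/(T\sqrt{n_k})$ scenarios.
> 3. With screening at size $n_K$, let $\bar W$ be the screened average of $W$ over $m\delta$ scenarios.
> 4. Return $\hat p=\frac12+\frac12\big\{\bar U+\sum_{k=0}^{K-1}(\bar V_k+\bar A_k)+\bar W\big\}$.

## 3 Theoretical Results

### 3.1 Assumptions

Let $P$ denote the law of $(X,Y)$. Fix $M\ge2$ and $\zeta\in(0,1]$.

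**Assumption 1.** Almost surely, $\sigma\ge1/M$ and $\mathbb E\{(Y-L)^4\mid X\}\le M^4$.

Apart from these bounds, the inner distribution may depend on the scenario in any way.

**Assumption 2.** The standardized loss $\xi$ has a density $g\le M$ with $|g(u)-g(0)|\le M|u|^\zeta$ for all $u$. We write $\kappa(P)=g(0)$.

When $\sigma$ is constant, $\kappa(P)$ is $\sigma$ times the density of $L$ at zero. Together, the two assumptions give
$$
\sigma\le M,\qquad \mathbb P(|L|\le u)\le2M^2u\quad(u>0). \tag{5}
$$

**Definition 1.** Among the laws that satisfy Assumptions 1 and 2 and have $\kappa(P)\le\kappa_0$, we define two classes.

(i) Let $\beta>0$, and let $l$ be the largest integer below $\beta$. The class $\mathcal H_\beta(\kappa_0)$ requires $L$ to have an $l$ times differentiable density $f$ on $[-1,1]$, with
$$
\max_{j\le l}|f^{(j)}(0)|\le M,\qquad |f^{(l)}(u)-f^{(l)}(0)|\le M|u|^{\beta-l}\quad(|u|\le1).
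$$
For this class we take $\zeta\le\beta$.

(ii) Let $0<\gamma\le2$. The class $\mathcal S_\gamma(\kappa_0)$ requires $|\mathbb Ee^{iwL}|\le M\exp(-|w|^\gamma/M)$ for all $w$.

### 3.2 Convergence Rate of the Proposed Estimator

We begin with a bound on cost and variance that does not use the smoothness conditions of Definition 1.

**Theorem 1.** There are constants $C_0$ and $T_0$ with the following property. For each power $T\ge T_0$ of $4$ there is $K_0=K_0(T,M,\zeta)$ such that, for all $K\ge K_0$ and all $P$ satisfying Assumptions 1 and 2,
$$
\mathbb E\hat p=p_\delta,\qquad
\mathbb E\,\mathcal C\le2I\kappa_T\,m\log(1/\delta),\qquad
\operatorname{Var}(\hat p)\le\frac{a^2\kappa_T\log(1/\delta)}{2Im},
$$
where $\kappa_T=\kappa(P)+C_0/\sqrt{\log T}$.

The product of cost and variance is therefore at most $\{a\kappa_T\log(1/\delta)\}^2$. This holds for each $P$, although the algorithm does not know $\kappa(P)$.

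In the next two theorems, $T\ge T_0$ is fixed and $\kappa_{0,T}=\kappa_0+C_0/\sqrt{\log T}$. We take $m$ to be the largest multiple of $T/\delta$ not exceeding $N/\{2I\kappa_{0,T}\log(1/\delta)\}$.

**Theorem 2 (Finite smoothness).** Let $K=\lceil\log N/\{(\beta+1)\log T\}\rceil$. For all large $N$, Algorithm 1 has $\mathbb E\,\mathcal C\le N$ throughout $\mathcal H_\beta(\kappa_0)$, and
$$
\sup_{P\in\mathcal H_\beta(\kappa_0)}\{\mathbb E(\hat p-p)^2\}^{1/2}\le\Big(\frac{a\kappa_{0,T}}{2\beta+2}+o(1)\Big)\frac{\log N}{\sqrt N}.
$$

**Theorem 3 (Supersmooth densities).** Let $K=\lceil2\log(M\log N)/(\gamma\log T)\rceil$. For all large $N$, Algorithm 1 has $\mathbb E\,\mathcal C\le N$ throughout $\mathcal S_\gamma(\kappa_0)$, and
$$
\sup_{P\in\mathcal S_\gamma(\kappa_0)}\{\mathbb E(\hat p-p)^2\}^{1/2}\le\Big(\frac{a\kappa_{0,T}}{\gamma}+o(1)\Big)\frac{\log\log N}{\sqrt N}.
$$

Both statements hold for every fixed large $T$. If $T$ increases sufficiently slowly with $N$, they therefore hold with $\kappa_0$ in place of $\kappa_{0,T}$ on the right side.

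### 3.3 Minimax Lower Bound

For a class $\mathcal P$, define
$$
\mathcal R_N(\mathcal P)=\inf\,\sup_{P\in\mathcal P}\{\mathbb E_P(\hat p-p)^2\}^{1/2}.
$$
The infimum is over all sequential sampling rules, stopping times and estimators that satisfy $\mathbb E_P\,\mathcal C\le N$ for every $P\in\mathcal P$.

**Theorem 4.** Fix $\kappa_0>0$, $\beta>0$ and $0<\gamma\le2$, and let $M$ be sufficiently large in terms of these numbers. Then
$$
\lim_{N\to\infty}\frac{\sqrt N}{\log N}\,\mathcal R_N(\mathcal H_\beta(\kappa_0))=\frac{a\kappa_0}{2\beta+2},\qquad
\lim_{N\to\infty}\frac{\sqrt N}{\log\log N}\,\mathcal R_N(\mathcal S_\gamma(\kappa_0))=\frac{a\kappa_0}{\gamma}.
$$
The limits are the same on the subclasses in which $Y\mid X\sim N(L,1)$.

Equivalently, the least expected cost of error $\varepsilon$ over $\mathcal H_\beta(\kappa_0)$ is asymptotic to
$$
\Big(\frac{a\kappa_0}{\beta+1}\Big)^2\,\frac{\log^2(1/\varepsilon)}{\varepsilon^2}.
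$$

The lower bound perturbs the loss density by a function that behaves like $1/u$ on all scales between $\delta$ and $1$. A scenario sampled $t$ times then contributes at most $\{a^{-2}+o(1)\}t$ to the Fisher information, whatever values were observed. Because this bound holds on every sample path, adaptivity cannot improve it.

The rates carry over to the value-at-risk. Fix $\alpha\in(0,1)$, and let $\mathcal P$ be $\mathcal H_\beta(M)$ or $\mathcal S_\gamma(M)$. Let $\mathcal V(\mathcal P)$ consist of the laws with the following three properties:

- the law of $(X,Y-c)$ belongs to $\mathcal P$ for every $c\in[-1,1]$;
- the density of $L$ is at least $1/M$ on $[-1,1]$;
- the equation $\mathbb P(L>q)=\alpha$ has a solution $q\in[-1,1]$.

**Corollary 5.** For sufficiently large $M$, the minimax root mean square error for $q$ over $\mathcal V(\mathcal P)$ with budget $N$ has order $\log N/\sqrt N$ in the Hölder case and $\log\log N/\sqrt N$ in the supersmooth case.

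## 4 Practical Considerations

First, the smoothness enters only through $K$. If it is unknown, one can take $K=\lceil\log N/\log T\rceil$. By (5), the bias is then $O(\delta)=O(N^{-1/2})$, and Theorem 1 gives the bound of Theorem 2 with $\beta=0$.

Second, the permutations in $A_n$ reuse draws that have already been made. For fixed $T$, the expected number of arithmetic operations and evaluations of $H$, $Q$ and $U$ is $O(N)$.

Finally, the constants in (3) are asymptotic, and our bound on the overhead decreases only like $1/\sqrt{\log T}$. We report no numerical experiments and make no claim about performance at moderate budgets. For the value-at-risk we determine the rate but not the constant.

## A Appendix

### A.1 Preliminary Results

Throughout this subsection, Assumptions 1 and 2 hold and $T$ is large enough that $R\ge6M$. At sample size $n$ we write $y=\sqrt n\,\xi$.

We first solve the Brownian version of one step. Let $B$ be a Brownian motion started at zero with drift $y$ and unit variance. Accept it with probability $Q(B(1))$, and set
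$$
\tau=\inf\{t\ge1:|B(t)|\ge a\sqrt t\},\qquad
V=\frac aI\operatorname{sign}(B(\tau))\sqrt\tau\,\mathbf 1\{\text{accepted},\ \tau\le T\}.
$$
Let $v(y)=\mathbb E_yV^2$ and $c(y)=\mathbb E_y[(\tau\wedge T-1)\mathbf 1\{\text{accepted}\}]$.

**Lemma A.1.** Almost surely,
$$
\mathbb E_y\{U(B(1))+V\mid B(T)\}=U(B(T)/\sqrt T). \tag{6}
$$
The functions $v$ and $c$ are continuous, and
$$
\int v(y)\,dy=\frac{a^2\Lambda}I,\qquad\int y^2v(y)\,dy\le C,\qquad\int c(y)\,dy=I\Lambda. \tag{7}
$$

*Proof.* Suppose first that $y=0$. Then $O_s=e^{-s/2}B(e^s)$ is a stationary reversible Ornstein–Uhlenbeck process with generator $(\partial_z^2-z\partial_z)/2$. On $(-a,a)$ we have $Q''-zQ'=-Q$, and $Q(\pm a)=0$. Hence $e^{s/2}Q(O_s)$, stopped on leaving this interval, is a martingale.

Let $\mathcal E_s$ be the event that $O$ stays in $(-a,a)$ during $[0,s]$. Reversibility and optional stopping give
$$
\mathbb P_0(\text{accepted},\ \tau>e^s)=\mathbb E\{Q(O_0)\mathbf 1_{\mathcal E_s}\}=\mathbb E\{Q(O_s)\mathbf 1_{\mathcal E_s}\}=e^{-s/2}\,\mathbb EQ(O_0).
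$$
Since $\varphi Q=(\varphi F)'$ on $(-a,a)$, we have $\mathbb EQ(O_0)=2I\varphi(a)$. By symmetry, acceptance followed by an exit through a specified side at time $t$ has density $\frac12I\varphi(a)t^{-3/2}$.

For general $y$, the likelihood ratio at the exit time is $\exp(\pm ay\sqrt t-y^2t/2)$. Therefore
$$
\mathbb P_y\{\text{accepted},\ \tau\in dt,\ \operatorname{sign}B(\tau)=\pm1\}=\frac I2\,t^{-3/2}\varphi(y\sqrt t\mp a)\,dt,\qquad t>1. \tag{8}
$$
The exit time is almost surely finite. This follows from the calculation above when $y=0$, and from the law of large numbers otherwise.

Put $u(x)=\int U(z)\varphi(z-x)\,dz$. Using $e^{a^2/2}=aI$, we find
$$
xu'(x)=\frac{x\varphi(x)}I\int_{-a}^ae^{xz}dz=a\{\varphi(x-a)-\varphi(x+a)\}.
$$
Together with (8), this yields
$$
\mathbb E_yV=\frac a2\int_1^T\{\varphi(y\sqrt t-a)-\varphi(y\sqrt t+a)\}\frac{dt}t=u(y\sqrt T)-u(y).
$$
Thus the two sides of (6) have the same mean for every $y$. The law of the path on $[0,T]$ given $B(T)$ does not depend on $y$. The difference of the two sides is therefore a fixed bounded function of $B(T)$ with mean zero under every $N(yT,T)$. It vanishes by completeness of the normal location family.

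Continuity of $v$ and $c$ follows from (8) and dominated convergence. Summing (8) over the two signs and integrating in $y$ gives $It^{-2}dt$. With the extra factor $y^2$, it gives $I(1+a^2)t^{-3}dt$. The three integrals in (7) are thus
$$
\frac{a^2}I\int_1^T\frac{dt}t,\qquad\frac{a^2(1+a^2)}I\int_1^T\frac{dt}{t^2},\qquad I\int_1^\infty\frac{t\wedge T-1}{t^2}\,dt=I\log T.\qquad\square
$$

**Lemma A.2.** Screening at size $n$ has expected cost at most $CR\sqrt n$, and a scenario passes with probability at most $CR/\sqrt n$. Its weight satisfies
$$
\mathbb E(\omega\mid X)=1,\qquad\mathbb E(\omega^2\mid X)\le e^{C/\Lambda}(1+y^2).
$$

*Proof.* Let $\pi_i$ be the conditional probability that the mean at stage $i$ exceeds $b_i$ in absolute value. Given $X$, the weight is a product of independent factors with mean $1$ and second moment $1+7\pi_i$.

If $b_i\ge2|L|$, Chebyshev's inequality gives
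$$
\pi_i\le\frac{4M^2}{4^ib_i^2}=\frac{4M^2}{R^2}\Big(\frac49\Big)^{J-i}.
$$
These stages together contribute a factor of at most $e^{C/R^2}$ to the second moment. If there are $r\ge1$ other stages, then $3^{r-1}R/\sqrt n<2|L|$. They contribute at most $8^r\le(6\sqrt n|L|/R)^2\le y^2$. This proves the assertions about $\omega$.

Fix $i$, and let $r(X)$ be the number of stages $j\le i$ with $2b_j\le|L|$. Each such stage is passed with conditional probability at most $1/8+M^2/R^2\le1/4$. If $r(X)=r\le i$, then $|L|<2\cdot3^rb_i$, so (5) gives
$$
\mathbb P\{r(X)=r\}\le4M^23^rb_i.
$$
This also holds for $r=i+1$, because $3^ib_i=b_0\ge1$. The probability of passing stages $0,\ldots,i$ is therefore at most $4M^2b_i\sum_r(3/4)^r=16M^2b_i$.

Taking $i=J$ bounds the probability of passing the screen. The expected cost is at most $1+16M^2\sum_{i=1}^J4^ib_{i-1}\le CR\sqrt n$. $\square$

**Proposition A.3.** For fixed $T$ there are numbers $\eta_n\to0$, not depending on $P$, such that, with screening at size $n$,
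$$
\sqrt n\,\mathbb E(\omega V_n)^2\le\frac{a^2\kappa(P)\Lambda}I+C+\eta_n,\qquad
\sqrt n\,\mathbb E(\omega A_n)^2\le\frac CT+\eta_n.
$$
Including screening, the expected costs per opened scenario are at most $\sqrt n\{I\kappa(P)\Lambda+CR+\eta_n\}$ for $V_n$ and $CRT\sqrt n$ for $A_n$.

*Proof.* Let $n\mathcal T_n$ be the number of draws that $V_n$ uses after its first $n$ draws.

*Step 1: tail bounds.* Let $\mathcal B_n=\{Z_n\operatorname{sign}(L)<a\}$. If $|y|\ge2aM^2$, this event implies $|\bar Y_n-L|\ge|L|/2$. Since $\mathbb E\{(\bar Y_n-L)^4\mid X\}\le3M^4/n^2$, we obtain
$$
\mathbb P(\mathcal B_n\mid X)\le C(1+|y|)^{-4}. \tag{9}
$$
The same bound holds for $\mathcal B_{Tn}$.

Outside $\mathcal B_n$ we have $U(Z_n)=\operatorname{sign}(L)$ and $V_n=\mathcal T_n=0$. Hence $A_n^{(j)}=0$ unless $\mathcal B_{Tn}$ occurs or $\mathcal B_n$ occurs for the $j$th ordering. Also $|V_n|\le C\sqrt T$ and $\mathcal T_n\le T$. It follows that
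$$
\mathbb E\{V_n^2+(A_n^{(j)})^2+\mathcal T_n\mid X\}\le CT(1+|y|)^{-4}. \tag{10}
$$

*Step 2: Brownian limits.* Fix $y_0$. We claim that, uniformly over inner distributions satisfying Assumption 1 with $|y|\le y_0$,
$$
\mathbb E(V_n^2\mid X)-v(y)\to0,\qquad\mathbb E(\mathcal T_n\mid X)-c(y)\to0,\qquad\mathbb E(A_n^{(1)}A_n^{(2)}\mid X)\to0. \tag{11}
$$
By compactness and the continuity of $v$ and $c$, it suffices to consider a sequence of inner distributions along which $y$ converges.

For $j=1,2$, let $B_n^{(j)}(t)$ be the sum of the first $\lfloor nt\rfloor$ draws in the $j$th ordering, divided by $\sigma\sqrt n$. Assumption 1 gives Lyapunov's condition. By the invariance principle for triangular arrays, each of these processes converges on $[0,T]$ to Brownian motion with the limiting drift. In particular, the pair is tight.

Given the permutations, the covariance of $B_n^{(1)}(s)$ and $B_n^{(2)}(t)$ is $1/n$ times the overlap of the two initial segments. The overlap is hypergeometric, with mean $nst/T+O(1)$ and variance $O(n)$. So the covariance tends to $st/T$ in probability. The multivariate Lyapunov theorem, applied given the permutations, shows that the joint limit is Gaussian with this cross-covariance. The two limiting motions therefore have a common endpoint $B(T)$ and are independent given that endpoint.

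All the ratios $\hat\sigma/\sigma$ involved tend to one in probability. Almost surely, a Brownian path crosses the boundary immediately after first reaching it, $\tau\ne T$, and the acceptance coin differs from $Q(B(1))$. Our statistics are thus almost surely continuous functions of the limiting paths and coins. They are bounded for fixed $T$, so their moments converge.

This proves the first two limits in (11). By conditional independence, the limit of the third expression is
$$
\mathbb E\Big[\big\{U(B(T)/\sqrt T)-\mathbb E(U(B(1))+V\mid B(T))\big\}^2\Big],
$$
which is zero by (6).

*Step 3: integration over scenarios.* The variable $y$ has density $n^{-1/2}g(y/\sqrt n)$. We have $g\le M$, and $g(y/\sqrt n)-\kappa(P)\to0$ uniformly in $P$ and $|y|\le y_0$. Given $X$, the screen is independent of the statistic that follows it.

Use Lemma A.2, apply (11) on $|y|\le y_0$, and apply (10) elsewhere. After multiplication by $\sqrt n$, the region $|y|>y_0$ contributes at most $CT/y_0$ to each expectation below. Letting $n\to\infty$ and then $y_0\to\infty$ gives, uniformly in $P$,
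$$
\sqrt n\,\mathbb E(\omega V_n)^2\le e^{C/\Lambda}\kappa(P)\int(1+y^2)v(y)\,dy+o(1),\qquad
\sqrt n\,\mathbb E\mathcal T_n\le\kappa(P)\int c(y)\,dy+o(1).
$$
By (7), the first inequality gives the stated moment bound for $V_n$. For $A_n$, apply the same integration to
$$
\mathbb E(A_n^2\mid X)\le\frac CT(1+|y|)^{-4}+\big|\mathbb E(A_n^{(1)}A_n^{(2)}\mid X)\big|.
$$

By Lemma A.2, screening and the first $n$ draws of $V_n$ cost at most $CR\sqrt n$ in expectation. The remaining draws cost at most $n\,\mathbb E\mathcal T_n$, and (7) gives the stated bound. The cost for $A_n$ is at most $CR\sqrt n+Tn\cdot CR/\sqrt n$. $\square$

**Lemma A.4.** With screening at size $n=n_K=\delta^{-2}$,
$$
\mathbb E(\omega W)=\mathbb EH(L/\delta)-\mathbb EU(Z_n),\qquad\mathbb E(\omega W)^2\le C\delta .
$$
The expected cost per opened scenario is at most $CR/\delta$.

*Proof.* Condition on $X$ and put $x=L/\delta=\sigma y$. For fixed $r$, the errors $e'=(\bar Y'-L)/\delta$ and $e''=(\bar Y''-L)/\delta$ have fourth moments at most $C4^{-r}$. Taylor's theorem bounds $|\Delta_r|$ by $(e'-e'')^2/8$ times the maximum of $|H''|$ between $x+e'$ and $x+e''$.

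If $|x|\le1$, we use the boundedness of $H''$. If $|x|>1$ and both errors are at most $|x|/2$ in absolute value, that maximum is at most $Cx^{-2}$. The complementary event has probability at most $C4^{-r}x^{-4}$, and $\Delta_r$ is bounded. In all cases,
$$
\mathbb E(\Delta_r^2\mid X)\le C4^{-r}(1+|y|)^{-4}.
$$
The same splitting gives $\mathbb E[\{H(\bar Y_n/\delta)-\operatorname{sign}L\}^2\mid X]\le C(1+|y|)^{-4}$. By (9) and $\sum_r4^{-r}/q_r<\infty$, we conclude that $\mathbb E(W^2\mid X)\le C(1+|y|)^{-4}$. Lemma A.2 and the bound $M\delta$ on the density of $y$ now give the second moment.

Let $h_r=\mathbb E\{H(\bar Y_{2^rn}/\delta)\mid X\}$. Then $\mathbb E(\Delta_r\mid X)=h_r-h_{r-1}$, and $h_r\to H(L/\delta)$ by the law of large numbers. Summing this absolutely convergent series gives the mean of $W$, and hence that of $\omega W$.

A scenario that passes the screen uses $n\sum_r2^rq_r=4n$ further draws on average. The cost bound follows from Lemma A.2. $\square$

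**Lemma A.5.** For $\delta\le1$, we have $|p_\delta-p|\le C\delta^{\beta+1}$ on $\mathcal H_\beta(\kappa_0)$ and $|p_\delta-p|\le C\exp(-\delta^{-\gamma}/M)$ on $\mathcal S_\gamma(\kappa_0)$.

*Proof.* Put $h=H-\operatorname{sign}$, so that $2(p_\delta-p)=\mathbb Eh(L/\delta)$. The function $h$ decays faster than every power. Its Fourier transform has modulus $2|\hat G(w)-1|/|w|$ and vanishes on $[-1,1]$. In particular, all moments of $h$ are zero.

In the Hölder case, let $f^\circ$ be the Taylor polynomial of $f$ at zero of degree $l$. Then $\int h(u/\delta)f^\circ(u)\,du=0$. The region $|u|>1$ contributes $O(\delta^{\beta+1})$ both to this integral and to $\mathbb Eh(L/\delta)$. What remains is at most $C\int|h(u/\delta)||u|^\beta du\le C\delta^{\beta+1}$.

In the supersmooth case, Fourier inversion gives
$$
|\mathbb Eh(L/\delta)|\le C\int_{1/\delta}^\infty e^{-w^\gamma/M}\frac{dw}w\le Ce^{-\delta^{-\gamma}/M}.\qquad\square
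$$

### A.2 Proof of the Main Results

*Proof of Theorem 1.* Screening preserves means, by Lemma A.2. Equation (4) and Lemma A.4 therefore telescope to $\mathbb E\hat p=p_\delta$.

Since $\eta_{n_k}\to0$, we can choose $K_0$ so that $T\sum_{k<K}\eta_{n_k}\le K$ for all $K\ge K_0$. The averages in Algorithm 1 are independent. Inserting their sample sizes into Proposition A.3 and Lemma A.4 gives
$$
\mathbb E\,\mathcal C\le mK\{I\kappa(P)\Lambda+C\sqrt\Lambda\},\qquad
4\operatorname{Var}(\hat p)\le\frac Km\Big\{\frac{a^2\kappa(P)\Lambda}I+C\Big\}.
$$
The result follows from $K\Lambda=2\log(1/\delta)$. $\square$

*Proof of Theorems 2 and 3.* In both cases $K\to\infty$, and $T/\delta$ is negligible compared with $N/\log(1/\delta)$. Theorem 1 and the choice of $m$ give
$$
\mathbb E\,\mathcal C\le N,\qquad\operatorname{Var}(\hat p)\le\{1+o(1)\}\frac{a^2\kappa_{0,T}^2\log^2(1/\delta)}N.
$$
In Theorem 2 we have $\delta\le N^{-1/(2\beta+2)}$ and $\log(1/\delta)\sim\log N/(2\beta+2)$. In Theorem 3 we have $\delta\le(M\log N)^{-1/\gamma}$ and $\log(1/\delta)\sim\gamma^{-1}\log\log N$. By Lemma A.5, the bias is $O(N^{-1/2})$ in both cases, which is negligible. $\square$

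*Proof of Theorem 4.* The upper bounds follow from Theorems 2 and 3 by letting $T\to\infty$ after $N\to\infty$. We prove the lower bounds in four steps.

*Step 1: a one-parameter family.* Let $f_0$ be any normal density with $f_0(0)=\kappa_0$, and let $s^2$ be its variance. In this proof, put
$$
\delta=\begin{cases}(N^{-1/2}\log^2N)^{1/(\beta+1)}&\text{for }\mathcal H_\beta,\\ 2(\log N)^{-1/\gamma}&\text{for }\mathcal S_\gamma,\end{cases}
\qquad\ell=\log(1/\delta),\qquad\theta_0=\frac\ell{\sqrt N}.
$$
Let $\chi$ be the continuous function that is zero outside $[0,\ell]$, equals one on $[\sqrt\ell,\ell-\sqrt\ell]$, and is linear on the two remaining intervals. Its Lipschitz constant is $\ell^{-1/2}$. Define
$$
\psi(u)=\int_0^\infty\chi(\log w)\sin(wu)\,dw-c_\ell(1-\cos u),
$$
where $c_\ell$ is chosen so that $\int f_0\psi=0$. The integral of $f_0$ against the first term is at most $\ell^{-1/2}\int_1^\infty(\log w)e^{-s^2w^2/2}dw$ in absolute value. Hence $c_\ell=O(\ell^{-1/2})$. We also have $\psi(0)=0$ and $\|\psi^{(j)}\|_\infty\le C\delta^{-j-1}$.

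For $|\theta|\le\theta_0$, let $P_\theta$ be the law under which $X=L$ has density $f_\theta=f_0(1+\theta\psi)$ and $Y\mid X\sim N(L,1)$. Since $\theta_0\|\psi\|_\infty\to0$, this is a probability law for large $N$. It has $\xi=L$ and $\kappa(P_\theta)=\kappa_0$.

In the Hölder case, the $\beta$-Hölder norm of $f_\theta-f_0$ on the real line is $O(\theta_0\delta^{-\beta-1})=o(1)$. Since $\zeta\le\beta$, it follows that $P_\theta\in\mathcal H_\beta(\kappa_0)$ when $M$ is large.

In the supersmooth case, the supremum norm and the Lipschitz constant of $f_\theta-f_0$ tend to zero, so Assumption 2 holds. The function $\psi$ is the Fourier transform of a measure on $[-1/\delta,1/\delta]$ with total variation at most $C/\delta$. Therefore
$$
|\mathbb E_\theta e^{iwL}|\le e^{-s^2w^2/2}+\frac{C\theta_0}\delta\exp\{-s^2(|w|-1/\delta)_+^2/2\}.
$$
For large $N$, the last term is at most $N^{-1/3}\le e^{-|w|^\gamma/3}$ when $|w|\le2/\delta$, and at most $e^{-s^2w^2/8}$ otherwise. As $\gamma\le2$, we get $P_\theta\in\mathcal S_\gamma(\kappa_0)$ when $M$ is large.

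The target is linear in $\theta$:
$$
p(P_\theta)=p(P_0)+\theta\Gamma,\qquad\Gamma=\int_0^\infty f_0(u)\psi(u)\,du.
$$
Two integrations by parts give $\int_0^\infty f_0(u)\sin(wu)\,du=\kappa_0/w+O(w^{-2})$ for $w\ge1$. Consequently
$$
\Gamma=\kappa_0\ell+O(\sqrt\ell). \tag{12}
$$

*Step 2: a bound on every sample path.* Consider a scenario with $t\ge1$ observed draws. Under $P_0$, the posterior law of its loss is $N(\mu,\lambda^{-2})$, where $\lambda^2=t+s^{-2}$ and $\mu$ depends on the draws. Let $\Psi$ be the posterior mean of $\psi(L)$. Changing variables in the frequency integral gives
$$
\Psi=\lambda\int_0^\infty\chi(\log\lambda+\log w)\sin(w\lambda\mu)e^{-w^2/2}\,dw+O(\ell^{-1/2}).
$$

The function $D(z)=\int_0^\infty\sin(wz)e^{-w^2/2}dw$ satisfies $D'=1-zD$ and $D(0)=0$. Hence $D(z)=e^{-z^2/2}F(z)$. It is odd, and it is positive on $(0,\infty)$, where its derivative changes sign only at $a$. Thus
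$$
\sup_z|D(z)|=D(a)=1/a.
$$
Using the Lipschitz bound on $\chi$ and $\int_0^\infty|\log w|e^{-w^2/2}dw<\infty$, we obtain
$$
|\Psi|\le\lambda\{\chi(\log\lambda)/a+C\ell^{-1/2}\}.
$$
If $t\le\ell$, then $\chi(\log\lambda)\le\ell^{-1/2}\log\lambda=o(1)$ and $\lambda^2\le Ct$. If $t>\ell$, then $\lambda^2=\{1+o(1)\}t$. In both cases,
$$
\Psi^2\le\{a^{-2}+o(1)\}\,t, \tag{13}
$$
uniformly in $t$ and in the observed values.

*Step 3: the information collected by an algorithm.* Take any algorithm that meets the budget. We may assume that $\hat p\in[0,1]$. Stop the algorithm after $N^3$ draws if it is still running, and return zero in that case. This does not increase the cost. By Markov's inequality, it changes the mean square error by at most $N^{-2}$.

Suppose that the $i$th opened scenario has received the draws $Y_{i1},\ldots,Y_{it_i}$ when the algorithm ends. The density of the whole record is the product of decision probabilities, which do not involve $\theta$, and
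$$
\prod_i\int f_\theta(u)\prod_{j=1}^{t_i}\varphi(Y_{ij}-u)\,du.
$$
Its likelihood ratio with respect to $\theta=0$ is therefore $\prod_i(1+\theta\Psi_i)$, where $\Psi_i$ is the posterior mean from Step 2.

For fixed $N$, this is a polynomial in $\theta$ with bounded degree and coefficients, and it is bounded away from zero on $[-\theta_0,\theta_0]$. We may thus differentiate twice under the integral sign. The Fisher information equals the mean of the negative second derivative of the log likelihood. Since $|\theta\Psi_i|\le\theta_0\|\psi\|_\infty=o(1)$, (13) gives
$$
\mathcal I(\theta)=\mathbb E_\theta\sum_i\frac{\Psi_i^2}{(1+\theta\Psi_i)^2}\le\{a^{-2}+o(1)\}\,\mathbb E_\theta\sum_it_i\le\{a^{-2}+o(1)\}N. \tag{14}
$$

*Step 4: conclusion.* We use the van Trees inequality (Gill and Levit, 1995). It applies to a smooth one-parameter family and a continuously differentiable prior density $\varpi$ on a compact interval that vanishes at the endpoints. It states that every estimator $\hat\theta$ satisfies
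$$
\int\mathbb E_\theta(\hat\theta-\theta)^2\varpi(\theta)\,d\theta\ge\Big(\int\mathcal I\varpi+\int\frac{\varpi'^2}{\varpi}\Big)^{-1}.
$$
Take $\varpi(\theta)=\theta_0^{-1}\cos^2\{\pi\theta/(2\theta_0)\}$ on $[-\theta_0,\theta_0]$. The last integral is then $\pi^2/\theta_0^2=o(N)$. Apply the inequality to $\hat\theta=\{\hat p-p(P_0)\}/\Gamma$. By (12) and (14),
$$
\sup_{|\theta|\le\theta_0}\mathbb E_\theta\{\hat p-p(P_\theta)\}^2\ge\{1-o(1)\}\frac{a^2\kappa_0^2\ell^2}N. \tag{15}
$$
The term $o(1)$ does not depend on the algorithm. Finally, $\ell\sim\log N/(2\beta+2)$ in the Hölder case and $\ell\sim\gamma^{-1}\log\log N$ in the supersmooth case. Every $P_\theta$ has standard normal inner noise, which also proves the last assertion. $\square$

*Proof of Corollary 5.* Let $r_N$ be $\log N$ or $\log\log N$, according to the class. By Theorems 2 and 3, there is $N_0$ such that any budget $N'\in[N_0,N]$ estimates $\mathbb P(L>c)$ with root mean square error at most $Cr_N/\sqrt{N'}$. This holds uniformly in $c\in[-1,1]$.

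Applying (5) at each threshold shows that the density of $L$ lies between $1/M$ and $M^2$ on $[-1,1]$. The map $c\mapsto c+\{\mathbb P(L>c)-\alpha\}/M^2$ therefore has Lipschitz constant at most $\rho=1-M^{-3}$ there, and it fixes $q$.

Put $N_j=(1-\rho)\rho^{J-j}N$ for $j=1,\ldots,J$, where $J$ is the largest integer for which $N_1\ge N_0$. Then $\sum_jN_j\le N$ and $\rho^J\le C/N$. Starting from zero, iterate the map $J$ times and project onto $[-1,1]$ after each step. At step $j$, replace the probability by an estimate from new scenarios with budget $N_j$. Minkowski's inequality bounds the final root mean square error by
$$
\rho^J+C\sum_{j=1}^J\rho^{J-j}\frac{r_N}{\sqrt{N_j}}\le\frac{Cr_N}{\sqrt N}.
$$

For the lower bound, use the family in the proof of Theorem 4, with $f_0$ the unit-variance normal density for which $p(P_0)=\alpha$, and with $\kappa_0=f_0(0)$. The smoothness bounds in Step 1 hold on the whole line, so this family lies in $\mathcal V(\mathcal P)$ for large $M$.

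Its quantile $q_\theta$ satisfies $\int_0^{q_\theta}f_\theta=\theta\Gamma$, so $|q_\theta|\le C\ell^2/\sqrt N$. Between $0$ and $q_\theta$ we have $f_\theta=\kappa_0+O(|q_\theta|+\theta_0/\delta)$, and this error is bounded by a negative power of $N$. Hence
$$
p(P_\theta)=\alpha+\kappa_0q_\theta+o(N^{-1/2})
$$
uniformly in $\theta$. Applying (15) to $\hat p=\alpha+\kappa_0\hat q$ shows that every estimator $\hat q$ has worst-case root mean square error at least $\{1-o(1)\}a\ell/\sqrt N\asymp r_N/\sqrt N$. $\square$
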